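\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
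\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Rae}{\R_{\an,\exp}}

\title{On ordered groups of o-minimal germs\\ beyond the levelled case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagayoko proved that the infinitely large germs definable in a levelled
o-minimal expansion of the real field form a growth order group with
Archimedean centralisers. We show that all of this conclusion, except the
existence of scaling elements, holds without levelledness. We then construct an
exponentially bounded o-minimal expansion of the real field none of whose
o-minimal expansions yields a growth order group. Over a non-Archimedean field,
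we obtain an o-minimal structure whose germs embed in no growth order group
at all.
\end{abstract}

\section*{Introduction}

Which laws of composition does o-minimality force upon germs at infinity? If
one of the expected laws fails, can it be restored by making more functions
definable?

For an o-minimal expansion $\cM$ of an ordered field, let $\cG_\cM$ be the group
under composition of germs at $+\infty$ of definable functions tending to
$+\infty$, ordered by eventual comparison. Bagayoko \cite{Bag} singled out three
axioms \textbf{GOG1}--\textbf{GOG3} for such groups, and called their models
\emph{growth order groups}. He asked whether $\cG_\cR$ is a growth order group
whenever $\cR$ expands the real field. His main theorem
\cite[Theorem~2]{Bag} says that it is, and that centralisers of non-trivial
elements are Archimedean, provided $\cR$ is \emph{levelled} in the sense of
Marker and Miller \cite{MM}. Writing $g^{[n]}$ for iterates, this means that each
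$f\in\cG_\cR$ satisfies $|\log^{[n]}\circ f-\log^{[n-l]}|\leqslant1$ for some
$l\in\Z$ and all large $n$.

Chernikov, Kaplan and Padgett \cite{CKP} have since shown that an analytic Abel
function of $\exp$ generates an o-minimal expansion of $\Rae$. So levelledness is
a real restriction. We examine what becomes of Bagayoko's theorem without it.

Call a group of germs at $+\infty$ of increasing homeomorphisms of $\R$
\emph{non-oscillating} if eventual comparison orders it linearly. In
Section~\ref{s:germs}, an elementary argument about such groups gives the
unconditional part of the theory. It contains the levelled case
(Remark~\ref{r:levelled}).

\begin{maintheorem}\label{t:1}
Let $\cR$ be any o-minimal expansion of the real field.
\begin{enumerate}[a)]
\item The group $\cG_\cR$ has Archimedean centralisers and satisfies
\textbf{GOG1} and \textbf{GOG2}.
\item The relation $f\circ g\geqslant g\circ f$ is a linear quasi-ordering of its
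positive elements.
\item The smallest convex normal subgroup $\cG_0$ containing $\id+1$ is a growth
order group. If $\cG_\cR/\cG_0$ is cyclic, then $\cG_\cR$ is a growth order group.
\end{enumerate}
\end{maintheorem}

The remaining axiom \textbf{GOG3} asks for the existence of certain commuting
germs. Its failure might only mean that $\cR$ defines too few functions, and one
would then expect a suitable expansion of $\cR$ to satisfy it. Our main result
is that the failure can be permanent.

\begin{maintheorem}\label{t:2}
\emph{[Section~\ref{s:real}]} There are analytic functions $f_1,f_2,f_3$ on
positive half-lines with the following properties.
\begin{enumerate}[a)]
\item The structure $\cR=(\Rae,f_1,f_2,f_3)$ is o-minimal and exponentially
bounded.
\item No non-oscillating group containing the germs of $\exp,f_1,f_2,f_3$ is a
growth order group.
\end{enumerate}
In particular, there is no o-minimal expansion $\cR'$ of $\cR$ for which
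$\cG_{\cR'}$ is a growth order group.
\end{maintheorem}

Thus Bagayoko's question has a negative answer even for maximal o-minimal
structures. Passing to a larger Hardy field with composition and inversion does
not help either. If the real field is also given up, then even abstract
extensions of the group are ruled out.

\begin{maintheorem}\label{t:3}
\emph{[Section~\ref{s:nonarch}]} There is an o-minimal expansion $\cM$ of a real
closed field such that the ordered group $\cG_\cM$ embeds in no growth order
group.
\end{maintheorem}

No o-minimal expansion of the structure in Theorem~\ref{t:2} defines an Abel
function of $\exp$, so its o-minimality cannot be read off from \cite{CKP}. In
Section~\ref{s:levels} we introduce \emph{admissible} groups, whose elements need
not lie in any Hardy field. Section~\ref{s:dim} establishes inequalities of
Ax--Schanuel type. In Section~\ref{s:omin} we deduce that each admissible group,
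once conjugated by an Abel function, generates an o-minimal structure
(Theorem~\ref{t:omin}). Section~\ref{s:appl} gives the two examples.

The route to o-minimality through regular zeros and Wilkie's theorem of the
complement \cite{W99} is also that of \cite{CKP}. So is the use of interpolation
to recover iterated logarithms from derivatives, and the underlying asymptotics
go back to Boshernitzan \cite{Bos}. We replace the double induction of \cite{CKP}
by a count of valuations along an indiscernible sequence. This count borrows from
Wilkie's treatment of $\R_{\exp}$ \cite{W96}, and the use of derivations
follows Ax \cite{Ax}.

\section{Ordered groups of germs}\label{s:germs}

\subsection{Growth axioms}

We recall some notions from \cite[Section~2]{Bag}. Ordered groups are linearly
ordered, with an ordering invariant on both sides. We write $\cC(g)$ for the
centraliser of $g$, and $[f,g]=f^{-1}g^{-1}fg$.
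\begin{description}
\item[GOG1] If $f\geqslant g>1$, then each element of $\cC(g)$ is bounded above
by an element of $\cC(f)$.
\item[GOG2] If $g>1$ and $f>\cC(g)$, then $fg>gf$.
\end{description}
Let $\cG$ satisfy \textbf{GOG1}. Write $f\preccurlyeq g$ if $f=1$, or if $g\neq1$
and $f$ is in the convex hull of $\cC(g)$. This is a linear quasi-ordering, with
strict part $\prec$ and equivalence $\asymp$, and $1\leqslant f\leqslant g$
implies $f\preccurlyeq g$. For $g\neq1$, the sets
$\cG^{\prec g}\subseteq\cG^{\preccurlyeq g}$ are convex subgroups, the first being
normal in the second. An element $s>1$ is \emph{scaling} if $\cC(s)$ is Abelian
and maps onto $\cG^{\preccurlyeq s}/\cG^{\prec s}$.
\begin{description}
\item[GOG3] For each $g\neq1$, there is a scaling element $s\asymp g$.
\end{description}

\begin{proposition}\label{p:axioms}
A non-oscillating group has Archimedean centralisers and satisfies \textbf{GOG1}
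and \textbf{GOG2}. The relation $fg\geqslant gf$ is transitive on its positive
elements.
\end{proposition}

\begin{proof}
We first show that for $f,g>\id$, we have
\begin{equation}\label{e:orbit}
f\circ g\leqslant g\circ f\ \Longrightarrow\ \exists n\in\N,\ f<g^{[n]}.
\end{equation}
Choose representatives such that $f,g>\id$ and $f\circ g\leqslant g\circ f$ on
$[a,+\infty)$. The points $a_k=g^{[k]}(a)$ tend to $+\infty$, so $f(a)<a_n$ for
some $n$. Then $f(a_k)\leqslant g^{[k]}(f(a))<g^{[n]}(a_k)$ for all $k$. As the
germs $f$ and $g^{[n]}$ are comparable, \eqref{e:orbit} follows.

This gives \textbf{GOG2}. It also shows that of two commuting positive elements,
each is bounded by a power of the other. So centralisers of non-trivial elements
are Archimedean, \textbf{GOG1} holds, and $\asymp$ is Archimedean equivalence. By
H\"older's theorem, each quotient $\cG^{\preccurlyeq g}/\cG^{\prec g}$ is Abelian.

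Suppose that $f,g,h>1$ satisfy $[f,g]\geqslant1$, $[g,h]\geqslant1$ and
$[h,f]>1$. By \eqref{e:orbit} we have $f\asymp g\asymp h$, so the three
commutators are $\prec f$. In the Hall--Witt identity
\[
[[f,g],f^{-1}hf]\;[[h,f],h^{-1}gh]\;[[g,h],g^{-1}fg]=1,
\]
\textbf{GOG2} makes each factor $\leqslant1$ and the second one $<1$. This is
absurd.
\end{proof}

\subsection{Scaling elements}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Only c) remains to be proved. If $f\asymp\id+1$, then $f-\id$ is bounded, so it
has a real limit $r$, and $f$ is congruent to $\id+r$ modulo
$\cG_\cR^{\prec\id+1}$. Hence $\id+1$ is scaling, and so are its conjugates.

Since $\id+2$ is conjugate to $\id+1$, the positive elements of $\cG_0$ are those
bounded by a conjugate of $\id+1$. Let $g$ be one of them. After a conjugation we
have $g\leqslant(\id^3+1)^{1/3}$, so $g=\id+\delta$ with
$0<\delta\leqslant\id^{-2}$. Set $b=1/\delta$ and $w=b/b'$. By l'Hospital's rule,
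$\id\cdot b'/b$ has a limit in $[2,+\infty]$, so $w/\id$ and $w'$ have a common
limit $\kappa\in[0,1/2]$. The germ $y=bw/(1+\kappa)$ satisfies
$y'\delta=(1+w')/(1+\kappa)\to1$, so it lies in $\cG_\cR$. As $\delta'\to0$, the
mean value theorem gives $y\circ g-y\to1$. Thus
$y\circ g\circ y^\inv\asymp\id+1$, and the class of $g$ contains a scaling
element. Centralisers of non-trivial elements of $\cG_0$ lie in $\cG_0$, so
$\cG_0$ is a growth order group.

If the image of some $s>\cG_0$ generates $\cG_\cR/\cG_0$, then all elements
outside $\cG_0$ are $\asymp s$, and $s$ is scaling.
\end{proof}

\begin{remark}\label{r:levelled}
If $\cR$ is levelled and defines $\exp$, then $\exp$ generates $\cG_\cR/\cG_0$.
If $\cR$ does not define $\exp$, then by \cite{Mil} each non-zero definable germ
is asymptotic to a definable monomial $c\,\id^r$. The only classes outside $\cG_0$
are then those of the scaling elements $2\,\id$ and $\id^2$. This recovers
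\cite[Theorem~2]{Bag}.
\end{remark}

\section{Levels}\label{s:levels}

\subsection{An Abel function}

We fix an analytic function $L$ on $(0,+\infty)$ with $L'>0$ and
$L\circ\exp=L+1$; see \cite{Kne} or \cite[Lemma~1.4]{CKP}. Its inverse $E$
satisfies $E(t+1)=\exp E(t)$.

\begin{lemma}\label{l:E}
Eventually $E'\geqslant E$. For each $k$, eventually $|E^{(k)}|\leqslant E^2$.
\end{lemma}

\begin{proof}
The identity $E'(t+1)=E(t+1)E'(t)$ shows first that $E'\to+\infty$, and then that
$E'\geqslant E$ eventually. Let $m=\max(1,|E'|,\dots,|E^{(k)}|)$. The chain rule
gives a constant $B$ with $m(t+1)\leqslant B\,E(t+1)\,m(t)^k$. So
$\mu=\log m/\log E$ satisfies
\[
\mu(t+1)\leqslant1+\frac{\log B+k\mu(t)\log E(t)}{E(t)}
\leqslant\frac54+\frac{\mu(t)}4
\]
for large $t$. Therefore $\limsup\mu\leqslant5/3$.
\end{proof}

\subsection{Admissible groups}\label{s:adm}

Let $\M$ be a sufficiently saturated elementary extension of $\R$ equipped with
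\emph{all} functions and relations. Let $\cO$ be the ring of finite elements of
$\M$, and $v$ its valuation. We write $a\simeq b$ if $a/b-1$ is infinitesimal. A
real germ at $+\infty$ has a well-defined value at each positive infinite element.

We treat two cases together. In each of them we specify a convex set $\Omega$ of
positive infinite elements, and a group $\cD$ acting on it.
\begin{enumerate}[(I)]
\item The set $\Omega$ consists of all positive infinite elements. Call a real
germ $u$ \emph{moderate} if for each $n\in\N$ we eventually have
$|u(t)|\leqslant E(t-n)$. Then $\cD$ consists of the analytic germs $\phi$ such that
$\phi-\id$ is bounded, $\phi'>0$, and $1/\phi',\phi',\phi'',\dots$ are moderate.
\item A positive infinite $\beta\in\M$ is fixed, and $\Omega=\{t:t\simeq\beta\}$.
Then $\cD$ consists of the maps $t\mapsto at+b$ with $a,b\in\R(\beta)$ such that
$(a-1)\beta$ and $b$ are finite.
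\end{enumerate}
Moderate germs form a ring which is stable under right composition by germs at
bounded distance from $\id$. So $\cD$ is indeed a group in case (I). In both
cases, for $\phi\in\cD$ and $t\in\Omega$, the difference $\phi(t)-t$ is finite,
and $1/\phi'(t)$ and $|\phi^{(k)}(t)|$ are at most $E(t-n)$ for all $k\geqslant1$
and $n\in\N$.

Say that $s,t\in\Omega$ \emph{have the same level} if $|s-t|\leqslant1/E(t-n)$ for
some $n\in\N$. Since $E(t-n)$ exceeds all powers of $E(t-n-1)$, this is an
equivalence relation, and the mean value theorem shows that $\cD$ preserves it.
We call its classes \emph{levels}. We have
\begin{equation}\label{e:level}
v(E(s))=v(E(t))\ \Longrightarrow\ s\text{ and }t\text{ have the same level.}
\end{equation}
Indeed, if $s\leqslant t$, then $E(t-1)-E(s-1)$ is finite, and it is at least
$(t-s)E(s-1)$ by Lemma~\ref{l:E}.

\begin{definition}
A subgroup of $\cD$ is \emph{\textbf{admissible}} if it contains $\id+1$ and acts
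freely on the set of levels.
\end{definition}

In case (I), freeness means that $1/(\phi-\id)$ is defined and moderate for each
$\phi\neq\id$ in the subgroup.

\subsection{Interpolation}\label{s:interp}

Fix $\phi\in\cD$. Set $e_n=E\circ(\phi-n)$ and $a_n=e_n'$. On $\Omega$ we have
\[
e_{n+1}=\log e_n,\qquad a_n=e_na_{n+1},\qquad a_n\geqslant1 .
\]
Among the functions on $\Omega$ that are smooth in the sense of $\M$, let $\cP_n$
be the ring of those $r$ for which each $|r^{(k)}(t)|$, $k\geqslant0$, is bounded
by a standard power of $e_n(t)$. Let $\cI$ consist of those $r$ for which all
$r^{(k)}(t)$ are infinitesimal. Note that $1+\cI$ is a multiplicative group. By
Lemma~\ref{l:E}, the ring $\cP_n$ contains $e_n$, $a_n$, $1/a_n$ and $\log a_n$.
The identities $\log a_n=e_{n+1}+\log a_{n+1}$ and
$(r/e_n)'=(r'-ra_{n+1})/e_n$ then give
\begin{equation}\label{e:P}
\log a_n\in\cP_{n+1},\qquad \cP_{n+1}/e_n\subseteq\cI,\qquad
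\cP_{n+1}/a_n\subseteq\cI .
\end{equation}

\begin{lemma}\label{l:u}
Let $u_1=a_n/(e_n\log a_n)$ and $u_{k+1}=u_k'/u_k$. Then
$u_k\in a_{n+k+1}(1+\cI)$ for all $k\geqslant1$.
\end{lemma}

\begin{proof}
We have $u_1=a_{n+2}/(1+(\log a_{n+1})/e_{n+1})$, so \eqref{e:P} gives the case
$k=1$. If $u\in a_j(1+\cI)$, then
\[
u'/u\in a_{j+1}+(\log a_{j+1})'+\cI\subseteq a_{j+1}+\cP_{j+2}
\subseteq a_{j+1}(1+\cI).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:interp}
Let $t=t_1,\dots,t_m\in\Omega$ be distinct, with
$|t_j-t|\leqslant1/e_{n-1}(t)$. If $m\geqslant2$, let
$q=(e_n(t_2)-e_n(t))/(t_2-t)$.
\begin{enumerate}[a)]
\item We have $e_n(t_j)\simeq e_n(t)$, and $q\simeq a_n(t)$ if $m\geqslant2$.
\item Let $K\subseteq\M$ be a field containing all $t_j-t$ and $e_n(t_j)$, and
also $\log q$ if $m\geqslant2$. Then $v(e_{n+k}(t))\in v(K^\times)$ for
$0\leqslant k<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
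We may assume that $m\geqslant2$. Let $A$ be the convex ring of elements bounded
by a standard power of $e_n(t)$, and let $\mathfrak n$ be its maximal ideal. Let $s$ be
in the convex hull of the $t_j$. Then $|s-t|\leqslant\exp(-e_n(t))$, so
$s-t\in\mathfrak n$. Since $1/e_n\in\cI$, we have
$|1/e_n(s)-1/e_n(t)|\leqslant|s-t|$, whence $e_n(s)\simeq e_n(t)$. Thus all
$e_n^{(k)}(s)$ lie in $A$, and $e_n^{(k)}(s)-e_n^{(k)}(t)\in\mathfrak n$. By the
mean value theorem for divided differences,
\[
k!\,e_n[t_1,\dots,t_{k+1}]-e_n^{(k)}(t)\in\mathfrak n\qquad(0\leqslant k<m).
\]
In particular $q/a_n(t)\in1+\mathfrak n$, which completes a).

It follows that the ring $R=(K\cap A)+\mathfrak n$ contains $\log a_n(t)$ and
$e_n^{(k)}(t)$ for $k<m$. If $z\in R$ is a unit of $A$, then $1/z\in R$ and
$v(z)\in v(K^\times)$. Now $u_k$ is a polynomial over $\Z$ in
$e_n,\dots,e_n^{(k)}$ and in the reciprocals of
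$e_n,a_n,\log a_n,u_1,\dots,u_{k-1}$. The values at $t$ of these last functions,
and of $u_k$, are units of $A$ by Lemma~\ref{l:u}. By induction, $u_k(t)\in R$ for
$1\leqslant k<m$. So $v(K^\times)$ contains $v(a_{n+k}(t))$ for
$2\leqslant k\leqslant m$. This also holds for $k=0,1$, since $a_{n+1}=a_n/e_n$. We
conclude using $e_{n+k}=a_{n+k}/a_{n+k+1}$.
\end{proof}

\section{Dimension inequalities}\label{s:dim}

Call a subfield of $\M$ \emph{an-closed} if it is closed under the functions
definable in $\R_\an$, and \emph{closed} if it is closed under those definable in
$\Rae$. Both structures are o-minimal, and we write $\dim_\an$ and $\dim$ for the
dimensions given by their definable closures. We use two known results.
\begin{description}
\item[Closure \cite{DMM}] An an-closed field which is stable under $\exp$ and
$\log$ is closed.
\item[Wilkie's inequality {\cite[Section~5]{vdD}}] For an-closed fields
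$K_0\subseteq K$, we have
$\dim_\Q v(K^\times)/v(K_0^\times)\leqslant\dim_\an(K/K_0)$.
\end{description}

\subsection{New levels}\label{s:new}

Let $C$ be a small elementary substructure of $\M$, containing $\beta$ in case
(II). A level is \emph{old} if it meets $C$, and \emph{new} otherwise. The group
$\cD$ preserves this distinction.

\begin{definition}
A \emph{\textbf{block}} is a pair $(\phi,T)$, where $\phi\in\cD$ and $T$ is a finite
non-empty subset of one level. Its size is $|T|$, and its level is the one
containing $\phi(T)$. A field contains the block if it contains $E(\phi(T))$ and
$T-T$. A finite family of blocks is \emph{\textbf{separated}} if the level of one
block is never an integer translate of the level of another.
\end{definition}

Let $\cK\supseteq C$ be a closed field with $d=\dim(\cK/C)$ finite. Suppose that
it contains a separated family of blocks $(\phi_i,T_i)$ with new levels, of total
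size $p\geqslant0$. Choose $t_i\in T_i$, and set
\[
e_{i,n}=E\circ(\phi_i-n),\qquad z_{i,n}=e_{i,n}(t_i),\qquad
U=\{a\in\M:|a|<z_{i,n}\text{ for all }i,n\}.
\]
Then $U$ is a convex subring, equal to $\M$ if $p=0$. The $z_{i,n}$ lie outside
$U$. By \eqref{e:level} their valuations are distinct, and they are not in
$v(C^\times)$ because $C$ is closed under $L$. Consequently,
\begin{equation}\label{e:indep}
\text{the $z_{i,n}$ are $\Q$-linearly independent modulo $C+U$.}
\end{equation}

A bar denotes the image in the $\Q$-vector space $\M/(C+\cO)$. For an an-closed
$K\supseteq C$, let $\Gamma(K)=\overline{\log K^{>}}$. This space is isomorphic to
$v(K^\times)/v(C^\times)$. A \emph{stage} is a pair $(K,W)$, where $K$ is an-closed
with $C\subseteq K\subseteq\cK$, and $W\subseteq K$ is a finite-dimensional
$\Q$-subspace such that
\[
\exp W\subseteq K\qquad\text{and}\qquad
\dim_\an(K/C)\leqslant d+\dim_\Q\overline W .
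\]
Note that $\overline W\subseteq\Gamma(K)$.

Let $(K,W)$ be a stage, and let $w\in K$ or $\exp w\in K$. If
$\overline w\in\overline W$, then $w$ differs from an element of $W+C$ by an
infinitesimal, so both $w$ and $\exp w$ lie in $K$. Otherwise, adjoining them
raises $\dim_\an$ by at most $1$. In either case, adjoining $w,\exp w$ to $K$ and
$w$ to $W$ produces a stage. Starting with a basis of $\cK$ over $C$ and with
$W=0$, we see that every finite subset of $\cK$ lies in a stage.

\begin{proposition}\label{p:new}
Every finite subset of $\cK$ lies in a stage $(K,W)$ such that $\Gamma(K)$
contains $p$ elements that are linearly independent modulo
$\overline W+\overline U$. In particular $d\geqslant p$.
\end{proposition}

\begin{proof}
Choose $n_0\geqslant1$ such that $|t-t_i|\leqslant1/z_{i,n_0-1}$ for all $i$ and
$t\in T_i$. If $|T_i|\geqslant2$, let $q_{i,n}$ be the difference quotient of
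$e_{i,n}$ between $t_i$ and a fixed second point of $T_i$. Take a stage
$(K_0,W_0)$ containing the given finite set, the sets $T_i-t_i$ and
$e_{i,n_0}(T_i)$, and the elements $\log q_{i,n_0}$. For $n>n_0$, successively
adjoining the logarithms $z_{i,k}$, $n_0<k\leqslant n$, gives a stage $(K_n,W_n)$.

By Lemma~\ref{l:interp}(a), for $k\geqslant n_0$ and $t\in T_i$ we have
$e_{i,k}(t)\simeq z_{i,k}$ and $q_{i,k}\simeq z_{i,k}q_{i,k+1}$. An an-closed field
contains the logarithms of its elements $\simeq1$. So by induction $K_n$
contains $e_{i,k}(T_i)$ and $\log q_{i,k}$ for $n_0\leqslant k\leqslant n$. By
Lemma~\ref{l:interp}(b), the space $\Gamma(K_n)$ contains the images of
$z_{i,n+1},\dots,z_{i,n+|T_i|}$ for each $i$.

Modulo $C+U$, the finite-dimensional space $W_0$ meets the span of all $z_{i,k}$
inside the span of those with $k\leqslant n$, provided $n$ is large. For such an
$n$, our $p$ elements are independent modulo $\overline{W_n}+\overline U$, by
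\eqref{e:indep}. Finally, Wilkie's inequality gives
$p+\dim_\Q\overline{W_n}\leqslant\dim_\Q\Gamma(K_n)\leqslant
d+\dim_\Q\overline{W_n}$.
\end{proof}

\subsection{Old levels}\label{s:old}

We now choose a particular $C$. Let $(\bx_i)_{i\in\Q}$ be a sequence of finite
tuples which is indiscernible in $\M$ over a finite tuple $\bc$. In case (II), we
include $\beta$ in $\bc$. Let $C$ be the definable closure in $\M$ of $\bc$ and of
the $\bx_i$ with $|i|>1$, and let $C'$ be that of $C$ and $\bx_0$. Both are
elementary substructures, since $\M$ has Skolem functions.

For $|i|\leqslant1$, replacing $\bx_0$ by $\bx_i$ defines an elementary embedding
$y\mapsto y_i$ of $C'$ into $\M$ over $C$. A definition of $y$ involves only
finitely many $\bx_j$. So $(y_i)$ extends to an indiscernible sequence indexed by
a slightly larger interval, whose additional terms lie in $C$. Hence for
$i\neq j$,
\begin{equation}\label{e:const}
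y_i=y_j\Longrightarrow y\in C,\qquad\qquad
y_i-y_j\in\cO\Longrightarrow y\in C+\cO .
\end{equation}

\begin{lemma}\label{l:value}
For each $y\in C'\setminus C$, there is a $c\in C$ with
$v(y-c)\notin v(C^\times)$.
\end{lemma}

\begin{proof}
The extended sequence $(y_i)$ is strictly monotonic. The standard part $\rho$ of
$(y_j-y_i)/(y_k-y_i)$ does not depend on $i<j<k$, and considering four indices
gives $\rho^2=\rho$. If $\rho=0$, take $c=y_i$ with $i<-1$. If $\rho=1$, take
$c=y_k$ with $k>1$. In both cases $v(y_0-c)\neq v(y_1-c)$, which is impossible if
$v(y-c)\in v(C^\times)$.
\end{proof}

\begin{proposition}\label{p:old}
Let $C\subseteq\cK\subseteq C'$, with $\cK$ closed and $d=\dim(\cK/C)$ finite.
Suppose that $\cK$ contains a separated family of blocks. Let $p$ and $p'$ be the
total sizes of those with new and old levels respectively, and let $U$ be defined
by the new ones as above. Assume that $T\subseteq\cK\setminus C$ for each old block
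$(\phi,T)$. Then $d\geqslant p+p'$. The inequality is strict if
$\cK\cap U\not\subseteq C+\cO$.
\end{proposition}

\begin{proof}
For each old block $(\phi,T)$, choose $t_*\in C$ in the level of $T$. With the
notation of Section~\ref{s:interp}, choose $n$ such that
$|t-t_*|\leqslant1/e_{n-1}(t_*)$ for $t\in T$. Let $(K,W)$ be a stage as in
Proposition~\ref{p:new} which contains all these sets $T$ and $e_n(T)$. If there is
an element of $\cK\cap U$ outside $C+\cO$, let $K$ contain one, say $y^0$. Set
$r=\dim_\Q\Gamma(K)$ and $D=\dim_\an(K/C)$. Since
$D\leqslant d+\dim_\Q\overline W$, it suffices to prove two claims.

\medskip\noindent\textbf{Claim 1}: \emph{$r\geqslant p+\dim_\Q\overline W$, with
strict inequality if $y^0$ exists.}

By the choice of the stage, we need only show that
$\Gamma(K)\cap\overline U\not\subseteq\overline W$ if $y^0$ exists. Assume the
contrary. We construct elements $y^k\in K\cap U$ outside $C+\cO$, where the
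superscripts are indices. Given $y^k$, Lemma~\ref{l:value} provides $c\in C$ such
that $z^k=|y^k-c|$ has its valuation outside $v(C^\times)$. The element $z^k$ is
infinite. We have $v(z^k)\geqslant v(y^k)$, for otherwise $v(z^k)=v(c)$. So $z^k$ and
$y^{k+1}=\log z^k$ lie in $U$. The image of $y^{k+1}$ is a non-zero element of
$\Gamma(K)\cap\overline U\subseteq\overline W$. As noted before
Proposition~\ref{p:new}, this gives $y^{k+1}\in K$.

Now $v(z^{k+1})\geqslant v(\log z^k)>v(z^k)$. So the $z^k$ are infinite, with
distinct valuations outside $v(C^\times)$, and their images are linearly
independent. But $\overline{z^k}=\pm\overline{y^k}\in\Gamma(K)$ for $k\geqslant1$,
whereas $r$ is finite.

\medskip\noindent\textbf{Claim 2}: \emph{$D\geqslant r+p'$.}

Choose $b^1,\dots,b^r\in K^>$ whose logarithms give a basis of $\Gamma(K)$. Let
$Y\subseteq K$ consist of these and of the sets $T$ and $e_n(T)$ for old blocks. So
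$Y$ lies in the an-closure of $D$ elements of $K$ and of a finite subset of $C$.
Let $I$ be a set of $N$ indices in $(-1,1)$.

For an old block, the $N|T|+1$ points $t_*$ and $t_i$ (for $t\in T$, $i\in I$) are
distinct. Indeed, an equality $t_i=t'_j$ with $i\neq j$ would persist when $i$ is
moved slightly, and \eqref{e:const} would give $t\in C$. These points satisfy the
hypothesis of Lemma~\ref{l:interp}, with $t_*$ as first point. Let $K^N$ be the
an-closure of all $y_i$ (for $y\in Y$, $i\in I$) and, for each old block, of $t_*$,
$e_n(t_*)$ and the element $\log q$ of that lemma. Then
\[
\dim_\an(K^N/\R)\leqslant ND+O(1)\qquad\text{as }N\to\infty .
\]
By Lemma~\ref{l:interp}(b), the value group of $K^N$ contains $v(e_{n+k}(t_*))$ for
$k<N|T|$ and each old block. These $Np'$ values lie in $v(C^\times)$. They are
linearly independent, because the logarithms $e_{n+k+1}(t_*)$ are infinite, with
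distinct valuations by \eqref{e:level}.

The $Nr$ values $v(b^j_i)$ are independent modulo $v(C^\times)$. Indeed, suppose
that $\sum_{i\in I}(w^i)_i\in C+\cO$, where each $w^i$ is a rational combination of
the $\log b^j$. Moving one index $i$ slightly changes the sum by a finite amount.
So $w^i\in C+\cO$ by \eqref{e:const}, and $w^i$ is the trivial combination.
Wilkie's inequality now gives $N(r+p')\leqslant ND+O(1)$, and the claim follows.
\end{proof}

\section{Constructions of o-minimal structures}\label{s:omin}

Let $\Lambda$ be an admissible group. To each $\phi\in\Lambda$ we attach the
\emph{basic function} $E\circ\phi\circ L\circ\sigma$, which is everywhere defined
and smooth for the following choice of $\sigma$. In case (I), we set
$\sigma(z)=a+z^2$, where $a\in\R$ is so large that a fixed representative of
$E\circ\phi\circ L$ is analytic near $[a,+\infty)$. In case (II), we set
\[
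\sigma(z)=\frac{E(\beta)+E(\beta+\sqrt\beta)\,z^2}{1+z^2}.
\]
Let $\cF$ be the closure under composition of the basic functions and of the smooth
functions $\R^n\to\R$ definable in $\Rae$. Let $\cS_\Lambda$ be the expansion by
$\cF$ of the ordered field $\R$ in case (I), and of the ordered field $\M$ in case
(II). It defines $\exp$, the restricted analytic functions, and each
$E\circ\phi\circ L$ on the range of $\sigma$.

\subsection{Tangent vectors}

\begin{proposition}\label{p:tangent}
Let $P(\bx,\bc)$ be a tuple of functions in $\cF$. Let $(\bx_i)_{i\in\Q}$ be a
non-constant sequence of zeros of $P(\cdot,\bc)$ which is indiscernible over $\bc$,
and let $C$ be as in Section~\ref{s:old}. Write $J$ for the Jacobian matrix of
$P(\cdot,\bc)$ at $\bx_0$.
\begin{enumerate}[a)]
\item We have $\dim\ker J\geqslant1$.
\item Suppose that $\bx_0$ has coordinates $w,y$ such that $w\in E(\Omega)$, the
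level of $L(w)$ is new, $y\notin C+\cO$, and $|y|<\log^{[n]}(w)$ for all $n$. Then
$\dim\ker J\geqslant2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Evaluate at $(\bx_0,\bc)$ all subterms of $P$. Call an occurrence of a basic
function $E\circ\phi\circ L\circ\sigma$, with argument $z$, \emph{active} if
$z\notin C$ and $\sigma(z)\in E(\Omega)$. At any other occurrence, either the
argument and value lie in $C$, or the function is definable in $\R_\an$ near the
argument. Let $S\subseteq\Omega\setminus C$ consist of the points
$s=L(\sigma(z))$ and $\phi(s)$ for all active occurrences. For b), add $L(w)$ to
$S$.

Choose one level $\kappa$ in each $\Lambda$-orbit of levels meeting $S$, and let
$\nu$ be the number of chosen levels that are new. By freeness, each $s\in S$ is
uniquely of the form $\lambda(t)$, with $\lambda\in\Lambda$ and $t$ in a chosen
level. The two points of an active occurrence have the same $t$. Let
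$T_\kappa\subseteq\kappa\setminus C$ be the set of those $t$ that lie in $\kappa$.
Let $\Phi\subseteq\Lambda$ be a set of representatives, modulo addition of
integers, for the $\lambda$ that occur. By freeness again, the blocks
$(\lambda,T_\kappa)$ with $\lambda\in\Phi$ form a separated family. Let $p,p'$ and
$U$ be as in Proposition~\ref{p:old}.

Pick $t_\kappa\in\kappa\cap C$ if $\kappa$ is old, and $t_\kappa\in T_\kappa$ if it
is new. Let $\cK\subseteq C'$ be the closed field generated by $C$, $\bx_0$, and the
elements $t-t_\kappa$ and $E(\lambda(t))$, for $t\in T_\kappa$ and $\lambda\in\Phi$.
It contains the values of all subterms. Set $d=\dim(\cK/C)$.

Consider the derivations $\partial\colon\cK\to\M$ that vanish on $C$ and obey the
chain rule for $C^1$ functions definable in $\Rae$ on open sets. They form an
$\M$-vector space of dimension $d$. Indeed, each element of $\cK$ is the value at a
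fixed basis of a unique germ of a $C^1$ function definable over $C$ in the language
of $\Rae$, and one may take its $d$ partial derivatives. Introduce one more unknown
$\tau_\kappa\in\M$ for each new $\kappa$, and set $\tau_\kappa=0$ for old $\kappa$.
For $t\in T_\kappa$, write $\theta_t=\tau_\kappa+\partial(t-t_\kappa)$. The $p+p'$
linear equations
\begin{equation}\label{e:der}
\partial\bigl(E(\lambda(t))\bigr)=(E\circ\lambda)'(t)\,\theta_t
\qquad(\lambda\in\Phi,\ t\in T_\kappa)
\end{equation}
have a space of solutions $(\partial,\tau)$ of dimension at least $d+\nu-p-p'$.

Take a solution. By the chain rule for $\exp$ and $\log$, equation \eqref{e:der}
also holds for $\lambda\in\Phi+\Z$. Comparing it at the two points of an active
occurrence shows that $\partial$ obeys the chain rule there. It does so at the other
occurrences too, so $\partial\bx_0\in\ker J$. If $\partial\bx_0=0$, then $\partial$
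kills the values of all subterms, hence $E(s)$ for all $s\in S$. So all $\theta_t$
vanish. Taking $t=t_\kappa$ for new $\kappa$ gives $\tau=0$. Then $\partial$ kills
the generators of $\cK$, so $\partial=0$. Therefore
\[
\dim\ker J\geqslant\nu+(d-p-p').
\]

By Proposition~\ref{p:old}, the term in parentheses is non-negative. If $\nu=0$,
then $U=\M$, and Lemma~\ref{l:value} applied to a coordinate $x\notin C$ of $\bx_0$
gives an element $\log|x-c|$ of $\cK$ outside $C+\cO$. That term is then positive,
which proves a). In b) we have $\nu\geqslant1$. If $\nu=1$, then the levels of all
new blocks are at finite distance from $L(w)$. So $y\in U$, and the term is again
positive.
\end{proof}

\subsection{O-minimality}

We use the following result. It is due to Wilkie \cite{W99} over $\R$, and to
Fornasiero and Servi \cite{FS} for definably complete Baire structures, a class
which includes the reducts of $\M$ with constants that expand its ordered field.

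\begin{description}
\item[Theorem of the complement] Let such a structure be generated over its ordered
field by a family of everywhere defined smooth functions, containing the
polynomials and closed under composition. Suppose that for each $P$ in the family,
the number of connected components of the zero set of $P(\cdot,\bc)$ has a finite
bound independent of $\bc$ (over $\M$, count definably connected components). Then
the structure is o-minimal. Its definable sets form the Charbonnel closure of the
projections of these zero sets. In particular, they arise from zero sets by finitely
many unions, intersections, projections and topological closures.
\end{description}

We write the topological arguments below over $\R$. The functions that they produce
do not depend on the values of the parameters, among which we count $\beta$. So their
conclusions transfer to $\M$. A zero of a square system is \emph{regular} if the
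Jacobian matrix is invertible there.

\begin{lemma}\label{l:morse}
For each non-negative $Q(\by,\bc)$ in $\cF$, there is a system $Q^*(\by,\bc,\bb)$ in
$\cF$, square in $\by$, with the following property. Let $B_1,\dots,B_N$ be bounded
open sets, and suppose that $Q(\cdot,\bc_i)$ has a zero in $B_i$ and none on its
boundary. Then there is one $\bb$ such that $Q^*(\cdot,\bc_i,\bb)$ has a regular zero
in $B_i$ for each $i$.
\end{lemma}

\begin{proof}
By Sard's theorem, the gradients of the $Q(\cdot,\bc_i)$ have arbitrarily small
common regular values $\mathbf a$. For small $\mathbf a$, the function
$Q(\by,\bc_i)-\mathbf a\cdot\by$ has a local minimum in $B_i$, which is a regular zero
of $\nabla Q-\mathbf a$. Regular zeros persist under $C^1$-small perturbations. So we
may take $\bb=(\mathbf a,\eta)$ with $\eta>0$ small, and
$Q^*_j=Q(\by+\eta\mathbf e_j,\bc)-Q(\by,\bc)-\eta a_j$, where $(\mathbf e_j)$ is the
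standard basis.
\end{proof}

\begin{theorem}\label{t:omin}
For each admissible group $\Lambda$, the structure $\cS_\Lambda$ is o-minimal.
\end{theorem}

\begin{proof}
The number of regular zeros of a square system in $\cF$ has a finite bound
independent of the parameters. Otherwise, saturation and Ramsey's theorem would give a
non-constant indiscernible sequence of regular zeros, contrary to
Proposition~\ref{p:tangent}(a).

Suppose that the zero set of $P(\cdot,\bc)$ splits into $N$ disjoint non-empty closed
sets. For large $R$, the zero set of $Q=P^2+(|\bx|^2+z^2-R^2)^2$ splits into $N$
disjoint non-empty compact sets. Apply Lemma~\ref{l:morse} to small disjoint
neighbourhoods of those. It shows that $Q^*$ has $N$ regular zeros for some
parameters, so $N$ is bounded. The theorem of the complement applies.
\end{proof}

\subsection{Growth of definable functions}

\begin{lemma}\label{l:approx}
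Let $u$ be an everywhere defined continuous unary function, definable in
$\cS_\Lambda$. There is a system $P(w,\by,\bc)$ in $\cF$, square in $\by$, with the
following property. For any $w_1,\dots,w_N$, there is one $\bc$ such that each
$P(w_i,\cdot,\bc)$ has a regular zero whose first coordinate $y$ satisfies
$|y-u(w_i)|<1$.
\end{lemma}

\begin{proof}
Call a closed set $A$ a \emph{limit set} if there are $P_0\in\cF$, parameters
$\bc_k$ and numbers $R_k\to+\infty$ such that, for
$X_k=\{\bx:\exists\bz\ P_0(\bx,\bz,\bc_k)=0\}$, each point of $A$ or $X_k$ of norm at
most $R_k$ is within $1/R_k$ of a point of the other set. Zero sets are limit sets.
Limit sets are stable under finite unions, permutations of coordinates and products
with $\R^m$.

Let $A,B$ be the limits of $X_k,Y_k$, with the same $R_k$. By compactness, $A\cap B$
is the limit of $\{\bx\in X_k:\exists\by\in Y_k,\ |\bx-\by|\leqslant2/R_k\}$. Likewise,
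the closure of a projection of $A$ is the limit of the projections of
$\{\bx\in X_k:|\bx|\leqslant R_k\}$. Slack variables and sums of squares put these
families in the required form. So projections of limit sets are stable under the
four operations in the theorem of the complement, and those that are closed are limit
sets. In particular, the graph of $u$ is the limit of sets
$\{(x,y):\exists\bz\ P_0(x,y,\bz,\bc_k)=0\}$.

Let $Q\in\cF$ be a sum of squares whose vanishing expresses, with slack variables,
\[
P_0(x,y,\bz,\bc_k)=0,\qquad|x-w|\leqslant\varepsilon,\qquad|y|\leqslant R,\qquad
|\bz|\leqslant R'.
\]
Given $w_1,\dots,w_N$, choose in turn $R$ large, $\varepsilon$ small, $k$ large and
$R'$ large. For each $w=w_i$, the zero set of $Q$ is then compact, non-empty, and
contained in $\{|y-u(w_i)|<1\}$. By Lemma~\ref{l:morse}, we may take $P=Q^*$.
\end{proof}

\begin{proposition}\label{p:slow}
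Let $u$ be as in Lemma~\ref{l:approx}. There is no sequence $(w_i)_{i\in\N}$ in
$E(\Omega)$ such that, for all $n\in\N$ and $i\neq j$,
\[
|u(w_i)|<\log^{[n]}(w_i),\qquad|L(w_i)-L(w_j)|\geqslant1,\qquad
u(w_i)-u(w_j)\notin\cO .
\]
\end{proposition}

\begin{proof}
Suppose that there is one. Lemma~\ref{l:approx} and saturation give $\bc$ and zeros
$\bx_i=(w_i,y_i,\dots)$ of $P(\cdot,\bc)$ with $|y_i-u(w_i)|<1$, at which the Jacobian
matrix with respect to $(w,\by)$ has a kernel of dimension $1$. The displayed
conditions hold with $y_i$ in place of $u(w_i)$. All these conditions, including
$w_i\in E(\Omega)$, are conjunctions of formulas. So we may take the sequence to be
indiscernible over $\bc$ and indexed by $\Q$. Since the embedding $y\mapsto y_1$ fixes
$C$, the level of $L(w_0)$ is new and $y_0\notin C+\cO$. This contradicts
Proposition~\ref{p:tangent}(b).
\end{proof}

\begin{corollary}\label{c:expbd}
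In case \emph{(I)}, the structure $\cS_\Lambda$ is exponentially bounded.
\end{corollary}

\begin{proof}
Otherwise, inverting a transexponential germ gives a continuous definable $u$ that
tends to $+\infty$ and is eventually below each $\log^{[n]}$. A sufficiently fast
increasing sequence of infinite elements then contradicts Proposition~\ref{p:slow}.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Application in the real case}\label{s:real}

We work in case (I). Let $\Lambda_0\subseteq\cD$ be generated by
\[
f(t)=t+1\qquad\text{and}\qquad g(t)=t+\sqrt2+1/t .
\]
Its elements are convergent Laurent series of the form
\begin{equation}\label{e:laurent}
t+(m+n\sqrt2)+n/t+O(t^{-2}),\qquad m,n\in\Z .
\end{equation}
To make $f$ and $g$ commute, one would need a correction of size about $1/t$ or more.
We shall add two germs that forbid all such corrections. They encode the oscillating
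germ
\[
\psi=\id+\chi\in\cD,\qquad\text{where }\chi(t)=t^{-1+\frac34\sin\log t},
\]
which will not itself belong to the group.

Let $X=\Lambda_0\cup(\psi\circ\Lambda_0)$. For distinct $\xi,\xi'\in X$ and $k\in\Z$,
there is an $M$ such that
\begin{equation}\label{e:sep}
|\xi(t)-\xi'(t)-k\sqrt3|\geqslant t^{-M}\quad\text{eventually.}
\end{equation}
This is clear unless the difference tends to $0$. In that case $k=0$, and by
\eqref{e:laurent} the underlying elements $\lambda,\lambda'\in\Lambda_0$ differ by
$O(t^{-2})$. If $\xi,\xi'$ lie in the same part of $X$, then $\xi-\xi'$ is asymptotic
to the non-zero Laurent series $\lambda-\lambda'$. If not, then we use
$\chi(t)\geqslant t^{-7/4}$.

Set $H(t)=E(t/\sqrt3)$, which is moderate. For the germ $\xi$ of an increasing
homeomorphism, define $h_\xi$ by
\[
H\circ\xi\circ h_\xi=H\circ\xi+1 .
\]
So $h_\xi=\xi^\inv\circ h\circ\xi$, where $h=h_\id$. By Lemma~\ref{l:E}, for $\xi\in X$
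we have
\begin{equation}\label{e:tiny}
0<h_\xi-\id\leqslant2/(H\circ\xi).
\end{equation}
Since $h'=H'/(H'\circ h)$, the same lemma bounds $1/h'$ and each derivative of $h$ by a
power of $H$. So $h\in\cD$. Let $\Lambda\subseteq\cD$ be generated by $f$, $g$, $h$ and
$h_\psi$.

\begin{proposition}\label{p:adm}
The group $\Lambda$ is admissible.
\end{proposition}

\begin{proof}
Conjugation by $\Lambda_0$ permutes the $h_\xi$ with $\xi\in X$. So each element of
$\Lambda$ has the form
\[
\lambda\circ h_{\xi_m}^{[k_m]}\circ\dots\circ h_{\xi_1}^{[k_1]},\qquad
\lambda\in\Lambda_0,\quad\xi_j\in X,\quad\xi_j\neq\xi_{j+1},\quad k_j\neq0 .
\]
If $\lambda\neq\id$, then by \eqref{e:tiny} its distance to $\id$ is at least a power of
$1/t$. Suppose that $\lambda=\id$ and $m\geqslant1$. Let $t_0\in\Omega$ and
$t_j=h_{\xi_j}^{[k_j]}(t_{j-1})$. We show by induction on $m$ that $t_0$ and $t_m$ have
distinct levels. By the induction hypothesis $t_0,\dots,t_{m-1}$ are distinct, and
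clearly $t_m\neq t_{m-1}$.

Set $s_j=t_j/\sqrt3$, $T=\{s_0,\dots,s_m\}$ and $\phi_\xi(s)=\xi(\sqrt3s)/\sqrt3$. By
\eqref{e:tiny}, the set $T$ lies in one level. Let $l$ be the number of distinct
$\xi_j$. By \eqref{e:sep}, the corresponding $l$ blocks $(\phi_\xi,T)$ are separated.
Their levels are new over $C=\R$. Let $\cK$ be the closed field generated by the $l|T|$
elements $E(\phi_\xi(s))$, $s\in T$, and the $|T|-1$ non-zero differences $s-s_0$. These
generators satisfy the relations
\[
E(\phi_{\xi_j}(s_j))-E(\phi_{\xi_j}(s_{j-1}))=k_j\qquad(1\leqslant j\leqslant m).
\]
The relations are linearly independent, since the generator indexed by
$(\xi_j,s_{j-1})$ occurs in the $j$-th one and in no earlier one. By
Proposition~\ref{p:new},
\[
l|T|\leqslant\dim(\cK/\R)\leqslant l|T|+|T|-1-m .
\]
So $|T|=m+1$, that is $t_m\neq t_0$, and $\dim(\cK/\R)=l|T|$.

Suppose that $|t_m-t_0|\leqslant1/E(t_0-n)$ for some $n$. Then $s_*=L(1/|t_m-t_0|)$ is at
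least $t_0-n$, hence at infinite distance from $T$. The field $\cK$ contains the further
block $(\id,\{s_*\})$, and Proposition~\ref{p:new} gives $\dim(\cK/\R)\geqslant l|T|+1$: a
contradiction.
\end{proof}

Now let $\cG$ be any non-oscillating group containing $\Lambda$. The constants in
\eqref{e:laurent} are dense in $\R$. So $u\in\cG$ satisfies $u\prec f$ if and only if
$u-\id$ tends to $0$.

\begin{lemma}\label{l:gap}
If $u\in\cG$ and $u\prec f$, then $u(t)=t+O(t^{-3/2})$.
\end{lemma}

\begin{proof}
We may assume that $\delta=u-\id$ is positive. We first show that
\begin{equation}\label{e:dicho}
\delta\geqslant\chi/2\ \text{ eventually,}\qquad\text{or}\qquad\delta(t)=O(t^{-3/2}).
\end{equation}
The germs $h_u$ and $h_\psi$ lie in $\cG$, so they are comparable. If
$h_u\leqslant h_\psi$, then $H\circ\psi-H\circ u$ is non-increasing along the orbits of
$h_u$ in a half-line, so it is bounded above. As $H'(t)\geqslant t^2$ eventually, this
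gives $\psi\leqslant u+O(t^{-2})$, whence $\delta\geqslant\chi/2$. If
$h_\psi\leqslant h_u$, we likewise obtain $\delta\leqslant2\chi$. By \textbf{GOG2} we have
$f\circ u>u\circ f$, that is, $\delta(t)>\delta(t+1)$ eventually. For each large $t$
there is a $t'\in t-\N$ with $t'\geqslant e^{-7}t$ and $\sin\log t'\leqslant-2/3$. So in
the second case $\delta(t)\leqslant\delta(t')\leqslant2(t')^{-3/2}$. This proves
\eqref{e:dicho}.

Let $u_1=f^\inv\circ u\circ f$, and let $\delta_1=u\circ u_1^\inv-\id$. We have
\[
\delta_1(u_1(t))=\delta(t)-\delta(t+1)>0,
\]
so \eqref{e:dicho} also applies to $\delta_1$. The series $\sum_n\delta_1(u_1(n))$
converges. The series $\sum_n\chi(u_1(n))$ diverges, since $\chi(t)\geqslant1/t$ on each
$[e^{2k\pi},e^{(2k+1)\pi}]$. Hence $\delta_1(t)=O(t^{-3/2})$. Summing over $t+\N$ gives
$\delta(t)=O(t^{-1/2})$. As $\chi(t)=t^{-1/4}$ for arbitrarily large $t$, this excludes the
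first alternative in \eqref{e:dicho}.
\end{proof}

\begin{proposition}\label{p:noscaling}
The group $\cG$ has no scaling element $s\asymp f$.
\end{proposition}

\begin{proof}
Otherwise, there are commuting $a,b\in\cG$ that are congruent to $f,g$ modulo
$\cG^{\prec f}$. By Lemma~\ref{l:gap},
\[
a(t)=t+1+O(t^{-3/2}),\qquad b(t)=t+\sqrt2+1/t+O(t^{-3/2}).
\]
For large $t$, the limit $A(t)=\lim_n(a^{[n]}(t)-n)$ exists, and $A-\id$ is bounded. By
commutation,
\[
A(b(t))=\lim_n\bigl(b(a^{[n]}(t))-n\bigr)=A(t)+\sqrt2 .
\]
So $b^{[n]}(t)-n\sqrt2$ is bounded as $n\to\infty$. But it tends to $+\infty$, because
$\sum_n1/b^{[n]}(t)$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $f_1,f_2,f_3$ be the functions $E\circ\phi\circ L$ for $\phi=g,h,h_\psi$, on the
half-lines chosen in Section~\ref{s:omin}. The structure $(\Rae,f_1,f_2,f_3)$ is a reduct
of $\cS_\Lambda$. So a) follows from Proposition~\ref{p:adm}, Theorem~\ref{t:omin} and
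Corollary~\ref{c:expbd}. The map $u\mapsto L\circ u\circ E$ sends a non-oscillating group
containing $\exp,f_1,f_2,f_3$ isomorphically onto one containing $\Lambda$. So b) follows
from Proposition~\ref{p:noscaling}.
\end{proof}

\begin{remark}
In each o-minimal expansion of $(\Rae,f_1,f_2,f_3)$, the class of $\exp$ has no scaling
element. So $\exp$ is not conjugate to $\id+1$ there, and no Abel function of $\exp$ is
definable.
\end{remark}

\subsection{Application in the non-Archimedean case}\label{s:nonarch}

We now work in case (II). Let $\Lambda\subseteq\cD$ be generated by $f(t)=t+1$ and
$g(t)=(1+\beta^{-2})t$. Each $\lambda\in\Lambda$ has the form
$t\mapsto(1+\beta^{-2})^kt+b$, with $k\in\Z$ and $b\in\Q(\beta^2)$. If $k\neq0$ and
$t\in\Omega$, then $((1+\beta^{-2})^k-1)t$ has the valuation of $1/\beta$, whereas a
non-zero $b$ has that of an even power of $\beta$. So for $\lambda\neq\id$, the element
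$\lambda(t)-t$ has the valuation of an integer power of $\beta$. Thus $\Lambda$ is
admissible, and $\cS_\Lambda$ is o-minimal. The element $c(t)=t+\beta^{-2}$ of $\Lambda$
satisfies
\begin{equation}\label{e:config}
1<c<g<f,\qquad cf=fc,\qquad gfg^{-1}=cf,
\end{equation}
for the ordering by pointwise comparison on $\Omega$.

In $\cS_\Lambda$, the function $E\circ g\circ L$ is only given on a bounded interval. We
turn it into a germ at infinity by passing to a residue field. Let
\[
V=\{a\in\M:|a|\leqslant E(\beta+n)\text{ for some }n\in\N\},
\]
and let $\mathfrak m$ be the maximal ideal of this convex subring. Let $\cM$ be the
expansion of the real closed field $V/\mathfrak m$ by the images of the sets $Y\cap V^n$,
for $Y$ definable in $\cS_\Lambda$. We apply the following result, which holds for any
proper convex subring of an o-minimal field.

\begin{description}
\item[Ma\v r\'ikov\'a's criterion {\cite[Theorem~1.2]{Mar}}] The residue structure is
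o-minimal if and only if for each definable $F\colon[0,1]\to[0,1]$, there is an
$\varepsilon_0\geqslant0$ in $\mathfrak m$ such that
$F(\varepsilon)-F(\varepsilon_0)\in\mathfrak m$ for all $\varepsilon\in\mathfrak m$ with
$\varepsilon\geqslant\varepsilon_0$. (For this formulation, see
\cite[Theorem~1.1]{EM}.)
\end{description}

\begin{proposition}
The structure $\cM$ is o-minimal.
\end{proposition}

\begin{proof}
Suppose that $F$ violates the criterion. By o-minimality, the function $u(w)=F(1/w)$ is
continuous and monotonic on some $[b_0,b_1]$, with $1\leqslant b_0\in V$ and
$V<b_1\leqslant E(\beta+\sqrt\beta)$. Extend it from this interval continuously, by constants. For each
$w$ with $V<w\leqslant b_1$, there is a $w'$ with $V<w'<w$ and
$u(w)-u(w')\notin\mathfrak m$. As $\log w>V$, monotonicity lets us take
$w'\leqslant\log w$.

Using saturation at limit steps, we obtain a decreasing sequence
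$(w_\alpha)_{\alpha<\omega_1}$ with $V<w_\alpha\leqslant b_1$, and integers $n_\alpha$,
such that
\[
w_{\alpha+1}\leqslant\log w_\alpha\qquad\text{and}\qquad
|u(w_\alpha)-u(w_{\alpha+1})|\geqslant1/E(\beta+n_\alpha).
\]
Infinitely many $n_\alpha$ are equal to the same $n$. By monotonicity, the values of
$E(\beta+n+1)\,u$ at the corresponding points have infinite differences. These values lie
in $V$, whereas $\log^{[k]}(w_\alpha)>V$ for all $k$. This contradicts
Proposition~\ref{p:slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
For $\lambda\in\Lambda$, the function $E\circ\lambda\circ L$ and its derivative map
$V\cap E(\Omega)$ into $V$, by Lemma~\ref{l:E}. So this function induces a germ at
$+\infty$ on $V/\mathfrak m$, compatibly with composition. The germs induced by $f$ and
$g$ are definable in $\cM$, so we obtain a homomorphism $\Lambda\to\cG_\cM$. If
$\lambda>\id$ on $\Omega$, then $E(\lambda(t))\geqslant2E(t)$ by admissibility and
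\eqref{e:level}, so the image of $\lambda$ is positive. Hence \eqref{e:config} has a
solution in $\cG_\cM$.

It has none in a growth order group $\cG$. Indeed, we would have $f\in\cC(c)$, whence
$c\asymp g\asymp f$. By \textbf{GOG3}, the quotient $\cG^{\preccurlyeq f}/\cG^{\prec f}$ is
Abelian. So $c=gfg^{-1}f^{-1}\prec f$: a contradiction.
\end{proof}

\begin{remark}
By the proof of Proposition~\ref{p:axioms}, the system \eqref{e:config} has no solution in
a non-oscillating group either. So $\cM$ satisfies a sentence that fails in all o-minimal
expansions of the real field. The first o-minimal field with this property was exhibited
by Hrushovski and Peterzil \cite{HP}, by different means.
\end{remark}

The obstruction in Theorem~\ref{t:2} concerns groups of real germs, and the one in
Theorem~\ref{t:3} cannot occur over $\R$. We have not been able to decide the remaining
case.

\begin{question}
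If $\cR$ is an o-minimal expansion of the real field, does $\cG_\cR$ embed, as an abstract
ordered group, in a growth order group?
\end{question}

\end{document}
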